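\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\emb}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\title{The embedding number of a typical 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embedding number of a 3-manifold is the least $n$ for which it embeds smoothly in $\#_n S^2\times S^2$. We show that for almost every lens space this number is asymptotic to a universal constant times a signature. We find its limiting distribution for lens spaces, and for Dehn surgeries on an arbitrary link. The reciprocal of the constant is the largest possible ratio between the square of a characteristic sphere and the second Betti number of the ambient simply connected 4-manifold, and it lies between 5 and 9. We also show that a random Heegaard splitting of length $n$ has embedding number at least of order $\sqrt n$, and that the same holds for random homology spheres. In particular, almost no homology sphere embeds smoothly in any given simply connected spin 4-manifold.
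\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every closed orientable 3-manifold $Y$ embeds smoothly in $\#_n S^2\times S^2$ for some $n$. Aceto, Golla and Larson~\cite{AGL} called the least such $n$ the \emph{embedding number} $\emb(Y)$, so that $\emb(Y)=0$ exactly when $Y$ embeds in $S^4$. For homology spheres and lens spaces, large embedding numbers are a smooth phenomenon. In the locally flat category every homology sphere embeds in $S^4$~\cite{Freedman}, and every lens space embeds in $\#_4S^2\times S^2$~\cite{Edmonds}.

What is known about the size of $\emb$ concerns special families. It is shown in~\cite{AGL} that $\emb(L(n,1))/n$, for odd $n$, converges to a constant $\emb_L$ with $\frac19\le\emb_L\le\frac5{19}$, and that $\emb_L\ge\frac3{19}$ if the 11/8-Conjecture holds. The general upper bounds there are $p-1$ for $L(p,q)$ and $(p-1)(q-1)(r-1)$ for $\Sigma(p,q,r)$. The 10/8-Theorem~\cite{Furuta} gives lower bounds for spin fillings of plumbed 3-manifolds~\cite{FF,Sav}; see also~\cite{LP}. Recently Daemi, Liu and Miller Eismeier~\cite{DLM} found a second source of lower bounds in mod 2 instanton homology, and used it to construct homology spheres of arbitrarily large surgery number. In this paper we ask for the embedding number of a \emph{typical} 3-manifold.

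For lens spaces the answer involves only the constant $\emb_L$. Choose coprime integers $0<q<p\le N$ uniformly at random, with $p$ odd, and let $K(p,q)$ be the 2-bridge knot whose branched double cover is $L(p,q)$. We prove (Theorem~\ref{t:lens}) that, as $N\to\infty$,
\[
\frac{\emb(L(p,q))}{|\sigma(K(p,q))|}\longrightarrow\emb_L\quad\text{in probability},
\]
and that
\[
\PP\big(\emb(L(p,q))\le t\log N\big)\longrightarrow\frac2\pi\arctan\frac{\pi t}{2\emb_L}.
\]
There is a similar law for even $p$. Thus the signature accounts asymptotically for the whole embedding number of almost every lens space, and all other obstructions, known or not, are of lower order.

The same phenomenon occurs for surgery on any link (Theorem~\ref{t:link}). If the coefficients on a $k$-component link are random fractions of height at most $N$, then $\emb/\log N$ has a limiting distribution. Among surgeries with first homology of odd order this is the law above with $\emb_L$ replaced by $k\emb_L$, whatever the link may be. There is also a formula with a weaker error term that holds for every plumbing along a tree (Theorem~\ref{t:plumbing}). For Brieskorn spheres it reads
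\[
\emb(\Sigma(p,q,r))=(8\emb_L+o(1))\,|\bar\mu|+O(\log pqr),
\]
where $\bar\mu$ is the Neumann--Siebenmann invariant and $o(1)$ tends to zero as $|\bar\mu|\to\infty$.

In Section~\ref{plumbings} we identify the constant. It is the infimum of $b_2(X)/|S\cdot S|$ over characteristic spheres $S$ in closed simply connected 4-manifolds $X$ (Theorem~\ref{t:constant}). This gives $\emb_L\le\frac15$.

In Section~\ref{heegaard} we turn to the random Heegaard splittings of Dunfield and Thurston~\cite{DT}. If $M_n$ is obtained from $n$ steps of a random walk on the mapping class group, or on the Torelli group, then
\[
\PP\big(\emb(M_n)\le r\big)\le \frac{C(r+1)}{\sqrt n}
\]
(Theorem~\ref{t:random} and Corollary~\ref{c:random}). So with probability tending to one a random homology sphere does not embed in any prescribed simply connected spin 4-manifold. We also show that it has infinite order in the homology cobordism group. For finitely supported symmetric walks the expected embedding number is $O(n/\log n)$ (Proposition~\ref{p:upper}).

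The upper bounds come from cancellation. A long random continued fraction contains each short block about as often as its mirror image, and such a pair can be removed with a number of copies of $S^2\times S^2$ that does not depend on the length of the block. Matching blocks in this way is an idea from the study of stable commutator length~\cite{CW,CM}. What survives the cancellation is a single lens space $L(n,1)$. The Cauchy law for $n$ is an analogue of Vardi's theorem on Dedekind sums~\cite{Vardi} (see also~\cite{BD}), and we prove the joint version that we need. The lower bound for Heegaard splittings combines the 10/8-Theorem with Erd\H{o}s's argument for the Littlewood--Offord problem~\cite{Erdos}. The Casson invariant of random homology spheres was studied in~\cite{LMW}.

Two things are left undetermined. We do not find the numerical value of $\emb_L$, which lies in $[\frac19,\frac15]$, and in $[\frac3{19},\frac15]$ under the 11/8-Conjecture. Nor do we close the gap between $\sqrt n$ and $n/\log n$. None of our theorems assumes the 11/8-Conjecture.

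\section{Preliminaries and general statements}\label{general}

All manifolds are smooth, oriented and connected, and 3-manifolds are closed unless they are handlebodies or link exteriors. As in~\cite[Section 4.1]{AGL}, for a spin 3-manifold $(Y,\s)$ we let $\emb(Y,\s)$ be the least $n$ such that some embedding of $Y$ in $\#_nS^2\times S^2$ induces $\s$. Then $\emb(Y)=\min_\s\emb(Y,\s)$. We often leave $\s$ out of the notation. In this section $Y$ and $Z$ always denote spin 3-manifolds.

We recall how spin structures appear in a surgery diagram~\cite[Section 5.7]{GS}. A sublink $C$ of an integrally framed link $D$ is \emph{characteristic} if $\lk(K,C)\equiv\lk(K,K)\pmod 2$ for every component $K$ of $D$, where $\lk(K,K)$ is the framing. Characteristic sublinks correspond bijectively to spin structures on the surgered manifold. On the exterior of $D$, the spin structure associated to $C$ differs from that of $S^3$ by the class $\lk(\,\cdot\,,C)$ modulo 2. We denote the resulting spin 3-manifold by $(D,C)$.

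For a further knot $K$ with framing $f$, put $q(K)=f+\lk(K,C)\in\Z/2\Z$. The spin structure extends over a 2-handle attached along $K$ if and only if $q(K)=0$. In this case the new boundary is $(D\cup K,C)$, and we call the operation a \emph{spin surgery}.

\begin{definition}
The distance $d(Y,Y')$ is the least number of spin surgeries needed to turn $Y$ into $Y'$.
\end{definition}

Turning the handle upside down shows that $d$ is symmetric. It is finite because every spin 3-manifold has a diagram with $C=\emptyset$~\cite[Section 5.7]{GS}. Clearly $d(Y\#Z,Y'\#Z)\le d(Y,Y')$. The next statement is the argument used in~\cite[Section 4.1]{AGL} to compare consecutive lens spaces.

\begin{proposition}\label{p:lipschitz}
$|\emb(Y,\s)-\emb(Y',\s')|\le d((Y,\s),(Y',\s'))$.
\end{proposition}

\begin{proof}
Let $W$ be the trace of a spin surgery from $Y$ to $Y'$, and suppose that $Y\subset V=\#_nS^2\times S^2$ induces $\s$. Replace a collar of $Y$ by $W\cup_{Y'}\overline W$. The new manifold is spin and contains $(Y',\s')$. It is obtained from $V$ by surgery on a circle, so it is the connected sum of $V$ with an $S^2$-bundle over $S^2$~\cite[Proposition 5.2.3]{GS}. Since it is spin, the bundle is trivial.
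\end{proof}

For $n\in\Z$, let $U_n$ be the spin 3-manifold given by the $n$-framed unknot, with the unknot itself as characteristic sublink. Then $U_{-n}=\overline{U_n}$. For $n\ge2$, $U_n$ is the lens space $L(n,n-1)$, with the spin structure that extends over the linear plumbing $P_n$ of $n-1$ spheres of square $-2$. This is the manifold called $L_n$ in~\cite[Section 4.1]{AGL}, where it is proved that
\begin{equation}\label{e:limit}
\emb(U_n)=(\emb_L+o(1))\,|n|\quad\text{as }|n|\to\infty,\qquad\text{with }\emb_L\ge\tfrac19.
\end{equation}

\begin{lemma}\label{l:moves}
The distance $d$ has the following properties.
\begin{enumerate}
\item If $K$ is a component of $D$ that is not in $C$, then $d((D,C),(D\setminus K,C))\le1$.
\item $d(U_{n_1}\#\cdots\#U_{n_r},\,U_{n_1+\dots+n_r})\le r+1$ for all $r\ge0$.
\item If $Y$ is presented by a linear chain of unknots, then $d(Y\#\overline Y,S^3)\le2$.
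\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $C$ is characteristic for $D\setminus K$ and that $q(K)=0$.

Both spin structures on $S^1\times S^2$ are at distance one from $S^3$: add to the 0-framed unknot a meridian with framing 0 or 1. This gives (2) for $r=0$. For the other cases it is enough to show that $d(U_m\#U_n,U_{m+n})\le1$. Join the two unknots by a 0-framed unknot to form the chain $(m,0,n)$. This is a spin surgery. Slide the first unknot over the third, and cancel the third against the 0-framed one. What remains is an unknot with framing $m+n$, and it is the characteristic sublink.

For (3), let the chain have framings $(b_1,\dots,b_k)$. One surgery turns $Y\#\overline Y$ into the chain $(b_1,\dots,b_k,0,-b_k,\dots,-b_1)$. It is a spin surgery because the two neighbours of the new component are either both characteristic or both not. Repeating the move $(b,0,b')\to(b+b')$ reduces the chain to a 0-framed unknot, and one more spin surgery gives $S^3$.
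\end{proof}

\begin{lemma}\label{l:twist}
Let $K$ be a framed knot in $Y$, let $m$ be a nonzero even integer, and let $Y'$ be the result of $-1/m$-surgery on $K$ with respect to its framing. Give $Y'$ the spin structure that agrees with that of $Y$ on the exterior of $K$. If $q(K)=0$ then $d(Y',Y)\le2$. If $q(K)=1$ then $d(Y',Y\#U_m)\le1$.
\end{lemma}

\begin{proof}
Write $Y=(D,C)$. A diagram for $Y'$ consists of $D$, the framed knot $K$, and a meridian $K'$ of $K$ with framing $m$. Put $C'=C$ if $q(K)=0$ and $C'=C\cup K'$ if $q(K)=1$. Then $C'$ is characteristic. It induces the required spin structure, since $\lk(\,\cdot\,,K')$ vanishes outside a solid torus containing $K\cup K'$. By Lemma~\ref{l:moves}(1) we can erase $K$, and also $K'$ when $q(K)=0$.
\end{proof}

\subsection{Spin fillings}

For lower bounds it is convenient to use a second invariant. Let $\beta(Y)$ be the infimum of $b_2(W)/k$ over all $k\ge1$ and all compact spin 4-manifolds $W$ with spin boundary $\#_kY$.

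\begin{proposition}\label{p:beta}
The invariant $\beta$ has the following properties.
\begin{enumerate}
\item $|\beta(Y)-\beta(Y')|\le d(Y,Y')$.
\item $\beta(Z)\le\beta(Y\#Z)+\beta(Y)+b_1(Y)$.
\item $\beta(U_n)\ge(n-1)/9$ for $n\ge2$.
\item If $Y$ is a separating submanifold of a closed spin $4$-manifold $X$, with the induced spin structure, then $2\beta(Y)\le b_2(X)+b_1(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Attaching a 2-handle raises $b_2$ by at most one, which gives (1). For (2), take fillings $W_1$ of $\#_k(Y\#Z)$ and $W_2$ of $\#_kY$. We may use the same $k$ for both, by taking boundary connected sums. Attach a 3-handle to $W_1$ so that its boundary becomes $\#_kY\sqcup\#_kZ$, and glue in $\overline{W_2}$. By Mayer--Vietoris the result has $b_2\le b_2(W_1)+b_2(W_2)+kb_1(Y)$.

For (3), recall that $b_2(X)\ge\frac54|\sigma(X)|$ for every closed spin 4-manifold~\cite{Donaldson,Furuta}. Glue a filling $W$ of $\#_kU_n$ to the boundary connected sum of $k$ copies of $\overline{P_n}$. This gives
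\[
k(n-1)+b_2(W)\ge\tfrac54\big(k(n-1)-b_2(W)\big),
\]
so $9b_2(W)\ge k(n-1)$. Finally, the second Betti numbers of the two sides in (4) add up to at most $b_2(X)+b_2(Y)$, and $b_2(Y)=b_1(Y)$.
\end{proof}

\section{Plumbings and Brieskorn spheres}\label{plumbings}

We begin with the constant in~\eqref{e:limit}. An embedded sphere $S\subset X$ is \emph{characteristic} if it is dual to $w_2(X)$. Equivalently, $X\setminus S$ has a spin structure that does not extend across $S$. If $S\cdot S=n$, such a spin structure makes the boundary of a tubular neighbourhood of $S$ into $U_n$.

\begin{theorem}\label{t:constant}
We have
\[
\emb_L=\inf\frac{b_2(X)}{|S\cdot S|},
\]
where $X$ ranges over closed simply connected $4$-manifolds and $S$ over characteristic spheres in $X$ with $S\cdot S\ne0$.
\end{theorem}

\begin{proof}
Suppose that $n\ge2$ and that $U_n$ splits $\#_mS^2\times S^2$, where $m=\emb(U_n)$. One of the two sides, say $W$, has $b_2(W)\le m$. Cap it off with the disc bundle over $S^2$ of Euler number $\pm n$, to obtain $X$. The zero section is characteristic. The group $\pi_1(X)$ is the quotient of $\pi_1(W)$ by the normal closure of the image of $\pi_1(U_n)$. By van Kampen's theorem this is a quotient of $\pi_1(\#_mS^2\times S^2)$, so it is trivial. Hence the infimum is at most $(\emb(U_n)+1)/n$, which tends to $\emb_L$.

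Conversely, take a pair $(X,S)$, oriented so that $S\cdot S=n>0$. The connected sum of $j$ copies of the pair contains a characteristic sphere of square $jn$. The exterior of this sphere is spin, has boundary $\overline{U_{jn}}$, and has $b_1=0$ and $b_2=jb_2(X)-1$. Its fundamental group is normally generated by a meridian. Surgery on this loop, with the framing that preserves the spin structure, gives a simply connected spin filling $W$ with $b_2(W)=m:=jb_2(X)+1$.

The double $\mathcal DW$ is simply connected and has the intersection form of $\#_mS^2\times S^2$. By Wall's theorem~\cite{Wall} there is an $s$ with
\[
\mathcal DW\,\#\,(\#_sS^2\times S^2)\cong\#_{m+s}S^2\times S^2.
\]
The $s$ extra summands reappear on the right, so they can be used again. By induction,
\[
(\#_i\mathcal DW)\,\#\,(\#_sS^2\times S^2)\cong\#_{im+s}S^2\times S^2\qquad\text{for all }i.
\]
Now $\#_i\mathcal DW$ is the double of the boundary connected sum of $i$ copies of $W$, so $\emb(\#_iU_{jn})\le im+s$. By Lemma~\ref{l:moves}(2) and Proposition~\ref{p:lipschitz}, $\emb(U_{ijn})\le im+s+i+1$. Letting $i\to\infty$ gives $\emb_L\le(jb_2(X)+2)/(jn)$. Now let $j\to\infty$.
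\end{proof}

\begin{corollary}\label{c:fifth}
$\emb_L\le\frac15$.
\end{corollary}

\begin{proof}
There is an elliptic $K3$ surface with a section and a fibre of type $I_{19}$~\cite{Shioda}. Take eighteen consecutive components of this fibre, starting with the one that meets the section. Together with the section they form a chain of nineteen spheres of square $-2$, so $P_{20}$ embeds in $K3$. Replace $P_{20}$ by the disc bundle of Euler number $20$. As in the preceding proof, the result is simply connected and the zero section is characteristic. Its second Betti number is $22-19+1=4$.
\end{proof}

\begin{question}
Is $\emb_L=\frac15$?
\end{question}

Now let $Y$ be the boundary of a plumbing $P$ of spheres along a tree, and let $\s$ be the spin structure given by a characteristic sublink $C$ of the usual diagram. Put
\[
w(Y,\s)=\sigma(P)-C\cdot C.
\]
When $H_1(Y)$ has odd order, this number does not depend on the plumbing~\cite{Neumann}. For integral homology spheres it equals $8\bar\mu(Y)$.

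\begin{theorem}\label{t:plumbing}
For every $\delta\in(0,1]$ there is a constant $C_\delta$ such that, for every plumbing tree with $v$ vertices and every spin structure $\s$ on its boundary $Y$,
\[
\big|\,\emb(Y,\s)-\emb_L|w(Y,\s)|\,\big|\le\delta\,|w(Y,\s)|+3v+C_\delta.
\]
\end{theorem}

\begin{proof}
The characteristic condition says that every vertex of $C$ has an even number of neighbours in $C$. A forest with an edge has a leaf, so no two vertices of $C$ are adjacent. Erase all the other vertices, and merge the remaining split unknots. By Lemma~\ref{l:moves} this gives $d((Y,\s),U_{C\cdot C})\le v+1$. Since $|\sigma(P)|\le v$ and $\emb_L\le1$, the result follows from Proposition~\ref{p:lipschitz} and~\eqref{e:limit}.
\end{proof}

\begin{corollary}\label{c:brieskorn}
For every $\delta\in(0,1]$, all Brieskorn homology spheres $\Sigma=\Sigma(p,q,r)$ satisfy
\[
\big|\,\emb(\Sigma)-8\emb_L|\bar\mu(\Sigma)|\,\big|\le8\delta\,|\bar\mu(\Sigma)|+O(\log pqr)+C_\delta.
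\]
\end{corollary}

\begin{proof}
Expand the three Seifert fractions as regular continued fractions, and use the digits with alternating signs as weights on the legs of a star-shaped plumbing. The number of vertices is $O(\log pqr)$, since this bounds the length of the Euclidean algorithm.
\end{proof}

\section{Lens spaces}\label{lens}

As in~\cite{AGL}, $L(p,q)$ is $-p/q$-surgery on the unknot. Theorem~\ref{t:plumbing} determines its embedding number up to an error of order $\log p$. But $w$ itself is typically of order $\log p$, so this says nothing about a typical lens space. In this section we show that the error is almost always smaller. Put
\[
F(t)=\frac2\pi\arctan\frac{\pi t}{2\emb_L},\qquad t\ge0.
\]

\begin{theorem}\label{t:lens}
Choose $(p,q)$ uniformly among coprime pairs with $0<q<p\le N$, and let $N\to\infty$.
\begin{enumerate}
\item Conditionally on $p$ being odd, $\emb(L(p,q))/|\sigma(K(p,q))|$ converges in probability to $\emb_L$, and $\PP(\emb(L(p,q))\le t\log N)\to F(t)$.
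\item Conditionally on $p$ being even, $\PP(\emb(L(p,q))\le t\log N)\to1-(1-F(t))^2$.
\end{enumerate}
\end{theorem}

We first set up some notation. Write $x\in(0,1)$ as $x=1/(a_1+1/(a_2+\cdots))$. If $x$ is rational the expansion has finite length $\ell=\ell(x)$, and we take $a_\ell\ge2$. Define vectors $v_j=(P_j,Q_j)$ by
\[
v_{-1}=(1,0),\qquad v_0=(0,1),\qquad v_j=a_jv_{j-1}+v_{j-2},
\]
so that $P_j/Q_j$ is the $j$th convergent. Let $\mathcal C$ be the set of the three nonzero elements of $(\Z/2\Z)^2$. For $c\in\mathcal C$ and $j\ge0$, put $\xi^c_j=1$ if $v_{j-1}\equiv c\pmod2$, and $\xi^c_j=0$ otherwise. Two consecutive values $\xi_j^c$ are never both 1. For rational $x$, put
\[
w_c(x)=\sum_{j=1}^\ell(-1)^{j+1}a_j\,\xi^c_j,\qquad e(x)=v_\ell\bmod2\in\mathcal C.
\]

Let $\Lambda(x)$ be the chain of unknots $K_1,\dots,K_\ell$ in which $K_j$ has framing $(-1)^{j+1}a_j$. Slam dunks reduce it to $1/x$-surgery on $K_1$. We write $-\Lambda(x)$ for its mirror image. We say that $\pm\Lambda(x)$ is \emph{attached} to a component $K_0$ of a diagram if it is added near $K_0$, with $K_1$ as a meridian of $K_0$. We also allow the chain to be split from the diagram, and then we read ``$K_0\in C$'' as false.

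\begin{lemma}\label{l:char}
Let $\pm\Lambda(x)$ be attached to $K_0$. A sublink $C$ satisfies the characteristic condition at $K_1,\dots,K_\ell$ if and only if there is a class $c\ne e(x)$ such that
\[
K_j\in C\iff\xi_j^c=1\qquad(0\le j\le\ell).
\]
\end{lemma}

\begin{proof}
Put $y_j=0$ if $K_j\in C$ and $y_j=1$ otherwise, and put $y_{\ell+1}=1$. The condition at $K_j$ is $y_{j+1}\equiv a_jy_j+y_{j-1}\pmod2$. The solutions of this recurrence are the sequences $y_j=\lambda(v_{j-1})$, with $\lambda$ a linear functional on $(\Z/2\Z)^2$. The equation $y_{\ell+1}=1$ says that $\lambda(e(x))=1$. Take $c$ to be the nonzero element of $\ker\lambda$.
\end{proof}

\subsection{Cancelling blocks}

Fix an odd integer $m\ge5$ and a class $c$. For $0\le i<\lfloor\ell/m\rfloor$, the $i$th \emph{block} of $\Lambda(x)$ consists of the components $K_j$ with $im<j\le(i+1)m$. Its \emph{type} is the sequence of pairs $(a_j,\xi^c_j)$ for these $j$. Two blocks \emph{match} if they have the same type and their indices $i$ have opposite parity. Since $m$ is odd, matching blocks are mirror images of each other. Choose as many disjoint matching pairs as possible, and let $u_{m,c}(x)$ be the number of components of $\Lambda(x)$ that lie in none of them.

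\begin{proposition}\label{p:cancel}
Let $D$ be obtained from a framed link $D_0$ by attaching chains $\eta_i\Lambda(x_i)$, where $\eta_i=\pm1$ and $1\le i\le k$. Let $C$ be a characteristic sublink of $D$, let $c_1,\dots,c_k$ be the classes given by Lemma~\ref{l:char}, and put $n=\sum_i\eta_iw_{c_i}(x_i)$. Then
\[
d((D,C),U_n)\le\sum_{i=1}^k\Big(\frac{5\ell(x_i)}m+u_{m,c_i}(x_i)\Big)+R,
\]
where $R$ depends only on $D_0$, on $k$, and on the first digits of the $x_i$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{l:moves} throughout. In each paired block, erase the first and the last component that is not in $C$. These are among the first two and the last two components of the block, respectively. The part of the block between them is now split from the rest of the diagram. The two such parts of a matching pair present spin manifolds $Y$ and $\overline Y$, and we remove them at a cost of two. Their contributions to $n$ cancel. So far we have used three surgeries for each paired block, and at most two components of each such block remain.

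Next erase all remaining components of the chains that are not in $C$. Those in $C$ are then split unknots, except that the first component of a chain may still be attached to $D_0$. The link $D_0$ together with these first components presents one of finitely many spin 3-manifolds, once $D_0$, $k$ and the first digits are fixed. At bounded cost we replace it by the split union of the same first components, all characteristic. We now have a connected sum of manifolds $U_b$ whose indices add up to $n$, and we merge them. Apart from a bounded term, the steps in this paragraph cost one for each component that survived the previous paragraph.
\end{proof}

\subsection{Random continued fractions}

A \emph{random fraction of height $N$} is a uniformly chosen reduced fraction in $(0,1)$ with denominator at most $N$. A random variable is \emph{Cauchy of scale $\gamma$} if its characteristic function is $e^{-\gamma|t|}$. Put $\kappa=12\log2/\pi^2$.

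\begin{proposition}\label{p:statistics}
Let $x$ be a random fraction of height $N$. As $N\to\infty$ the following hold.
\begin{enumerate}
\item The digit $a_1$ is bounded in probability, and $\ell(x)/\log N\to\kappa$ in probability.
\item For fixed $m$ and $c$, $u_{m,c}(x)/\log N\to0$ in probability.
\item The class $e(x)$ and the three variables $w_c(x)/\log N$ converge jointly in distribution to four independent variables. The first is uniform on $\mathcal C$, and the others are Cauchy of scale $2/\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first study the first $n$ digits of a real number $z$ chosen uniformly in $(0,1)$, and then transfer the results to $x$. Let $T(z)=\{1/z\}$ be the Gauss map. We use three standard facts; for the first two see~\cite{IK}.

(a) Given $a_1,\dots,a_j$, the variable $T^jz$ has density $(1+\rho)/(1+\rho y)^2$, where $\rho=Q_{j-1}/Q_j$. So the conditional probabilities of $a_{j+1}=a$ and of $a_{j+1}\ge t$ are at most $2/a^2$ and $2/t$. By truncating the digits at $n$, it follows that the sum of the digits in any $o(n/\log n)$ prescribed places is $o(n)$ in probability.

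(b) The variable $(\log Q_n-n/\kappa)/\sqrt n$ converges in distribution.

(c) Let $g_j\in GL_2(\Z/2\Z)$ have columns $v_{j-1}$ and $v_j$, so that $g_j=g_{j-1}\left(\begin{smallmatrix}0&1\\1&a_j\end{smallmatrix}\right)$. The pair $(T^jz,g_j)$ evolves under a finite extension of the Gauss map. This extension is a Gibbs--Markov map preserving the product $\nu$ of Gauss measure and the uniform measure. It is mixing, because the two possible matrices generate $GL_2(\Z/2\Z)$ and have orders 2 and 3. Hence its transfer operator has a spectral gap on Lipschitz functions~\cite[Section 1]{AD}. The densities in (a) are uniformly Lipschitz. So there is a $\theta<1$ such that, given $a_1,\dots,a_j$, the law of $(T^{j+r}z,g_{j+r})$ is within $O(\theta^r)$ of $\nu$ in total variation.

\emph{Step 1: blocks.} Consider the blocks among the first $n$ digits of $z$. By (c) and Chebyshev's inequality, the proportion of even-indexed blocks having a given type converges in probability to the $\nu$-probability of that type. The same holds for odd-indexed blocks. Finitely many types account for all but an arbitrarily small part of the measure. So all but $o(n)$ of the blocks can be put in matching pairs, in probability.

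\emph{Step 2: the Cauchy law.} Fix real numbers $t_c$, for $c\in\mathcal C$, and put
\[
X_j=(-1)^{j+1}a_j\sum_ct_c\xi^c_j,\qquad\zeta_j=e^{iX_j/n}-1,\qquad\gamma=\frac\pi{6\log2}\sum_c|t_c|.
\]
We claim that $\EE\exp\big(i\sum_{j\le n}X_j/n\big)\to e^{-\gamma}$.

Divide $\{1,\dots,n\}$ alternately into gaps of length $r=\lceil\log^2n\rceil$ and stretches of length $b=2\lceil\sqrt n\rceil$, starting with a gap. By (a) we can ignore the gaps and the incomplete piece at the end. Let $J$ be a stretch, and condition on all digits before the gap that precedes it. Since $|1+\zeta_j|=1$,
\[
\Big|\prod_{j\in J}(1+\zeta_j)-1-\sum_{j\in J}\zeta_j\Big|\le\sum_{j<j'\text{ in }J}|\zeta_j||\zeta_{j'}|.
\]
By (a), the expectation of $|\zeta_j|$ given all earlier digits is $O(\log n/n)$. So the right-hand side has expectation $O(b^2\log^2n/n^2)=o(b/n)$.

By (c), the expectation of $\sum_{j\in J}\zeta_j$ may be computed under $\nu$, with error $O(b\theta^r)$. Under $\nu$, the class of $v_{j-1}$ is uniform and independent of $a_j$, and $a_j=a$ has probability asymptotic to $1/(a^2\log2)$. The imaginary parts cancel between odd and even $j$. Since $\int_0^\infty(1-\cos ty)y^{-2}\,dy=\pi|t|/2$, each real part is $-(\gamma+o(1))/n$. Thus the conditional expectation of $\prod_{j\in J}(1+\zeta_j)$ is $1-(\gamma+o(1))b/n$, uniformly. There are $(1+o(1))n/b$ stretches, and the claim follows by conditioning successively.

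So the three sums $\frac1n\sum_{j\le n}(-1)^{j+1}a_j\xi_j^c$ converge jointly to independent Cauchy variables of scale $\pi/(6\log2)$.

\emph{Step 3: passing to fractions.} Put $A=\sqrt{\log N}$. Call a word $(a_1,\dots,a_\tau)$ \emph{good} if
\[
Q_{\tau-1}\le N/A<Q_\tau\le N/\sqrt A.
\]
No good word is a prefix of another. At most $2Q$ words have final denominator $Q$, and each is a prefix of $z$ with probability at most $Q^{-2}$. For the next denominator to exceed $N/\sqrt A$, the next digit must be at least $N/(2Q\sqrt A)$. So by (a) the probability that $z$ has no good prefix is at most
\[
\sum_{Q\le N/A}2Q\cdot Q^{-2}\cdot\frac{4Q\sqrt A}N\le\frac8{\sqrt A}.
\]

Fix a good word. It is a prefix of $z$ with probability $\omega=1/(Q_\tau(Q_\tau+Q_{\tau-1}))$. The fractions with denominator at most $N$ whose expansions properly extend it are given by the vectors $sv_\tau+tv_{\tau-1}$, where $(s,t)$ is a primitive lattice point of the triangle
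\[
0<t<s,\qquad sQ_\tau+tQ_{\tau-1}\le N.
\]
This triangle has area $N^2\omega/2$. Its area and perimeter are comparable to $B^2$ and $B$, where $B=N/Q_\tau$ lies in $[\sqrt A,A]$. By M\"obius inversion, the number of its primitive points in each nonzero class modulo 2 is
\[
N^2\omega/\pi^2+O(B\log B)=(1+o(1))N^2\omega/\pi^2.
\]
The total number of fractions is asymptotic to $3N^2/\pi^2$. Hence the probability that $x$ properly extends the word and has a prescribed value of $e(x)$ is $(1+o(1))\omega/3$, uniformly over good words. The remaining digits of $x$ are those of $t/s$, so their sum is at most $s\le A$.

We can therefore couple $x$ with $z$ and with an independent uniform element $e\in\mathcal C$ so that the following hold with probability tending to one: $x$ and $z$ have the same good prefix, $e(x)=e$, and the later digits of $x$ have sum at most $A$. Put $n=\lfloor\kappa\log N\rfloor$. By (b), the length $\tau$ of the good prefix satisfies $|\tau-n|\le n^{2/3}$ with probability tending to one. By (a), the digits of $z$ in this range have sum $o(n)$ in probability. Statement (1) follows at once, and (2) follows from Step 1. Statement (3) follows from Step 2, since $\kappa\pi/(6\log2)=2/\pi$.
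\end{proof}

Now let $x_1,\dots,x_k$ be independent random fractions of height $N$, and form $D$ as in Proposition~\ref{p:cancel}, with $D_0$ and the signs fixed. By Proposition~\ref{p:statistics}(1) and (2), for each fixed $m$ the bound in Proposition~\ref{p:cancel} is $(5k\kappa/m+o(1))\log N$ in probability. Since $m$ is arbitrary,
\begin{equation}\label{e:distance}
d((D,C),U_n)=o(\log N)\quad\text{in probability},
\end{equation}
simultaneously for all $C$. By Proposition~\ref{p:statistics}(3), $n/\log N$ is bounded in probability. So Proposition~\ref{p:lipschitz} and~\eqref{e:limit} give
\begin{equation}\label{e:main}
\emb(D,C)=\emb_L\Big|\sum_{i=1}^k\eta_iw_{c_i}(x_i)\Big|+o(\log N)\quad\text{in probability}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:lens}]
The lens space $L(p,q)$ is presented by $-\Lambda(x)$, where $x=q/p$, and $e(x)\equiv(q,p)$. By Lemma~\ref{l:char} its spin structures correspond to the classes $c$ different from both $(1,0)$ and $e(x)$. There is one such class if $p$ is odd, and there are two if $p$ is even. By~\eqref{e:main},
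\[
\emb(L(p,q))=\emb_L\min_c|w_c(x)|+o(\log N)\quad\text{in probability},
\]
where the minimum is over these classes. If $Z$ is Cauchy of scale $2/\pi$, then $\PP(\emb_L|Z|\le t)=F(t)$. Both limit laws now follow from Proposition~\ref{p:statistics}(3).

Let $p$ be odd. Diagonalizing the linking matrix of $-\Lambda(x)$ from one end gives entries of alternating sign, so its signature has absolute value at most one. Hence $|w(L(p,q))|$ and $|w_c(x)|$ differ by at most one. We can also compute $w(L(p,q))$ from a chain with even framings. Its plumbing is the double cover of $B^4$ branched over a pushed-in Seifert surface of $K(p,q)$, so $|w(L(p,q))|=|\sigma(K(p,q))|$. The limit of $w_c(x)/\log N$ has no atom at zero, and so the ratio in (1) tends to $\emb_L$.
\end{proof}

\begin{remark}
By~\eqref{e:distance}, almost every lens space is integral surgery on a link with $o(\log p)$ components, although the chain $\Lambda(q/p)$ has about $\kappa\log p$. For lower bounds on the number of components see~\cite{GK}.
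\end{remark}

\subsection{Surgery on links}

\begin{theorem}\label{t:link}
Let $\mathcal L\subset S^3$ be a link with $k\ge1$ components. Let $M_N$ be obtained by surgery on $\mathcal L$, with coefficients chosen independently and uniformly among the slopes $p/q$ with $|p|,|q|\le N$. Then $\emb(M_N)/\log N$ converges in distribution to a random variable without atoms. Conditionally on $H_1(M_N)$ having odd order,
\[
\PP\big(\emb(M_N)\le t\log N\big)\longrightarrow\frac2\pi\arctan\frac{\pi t}{2k\,\emb_L}.
\]
\end{theorem}

\begin{proof}
Every slope other than $0$, $\pm1$ and $\infty$ is uniquely of one of the four forms $\pm x$, $\pm1/x$ with $x\in(0,1)$. Condition on which form occurs for each component. The corresponding $x_1,\dots,x_k$ are independent random fractions of height $N$. Give each component of $\mathcal L$ the framing 0. For the slope $\pm x$, attach $\mp\Lambda(x)$ to the component. For the slope $\pm1/x$, add a 0-framed meridian and attach $\pm\Lambda(x)$ to that. The result is a diagram $D$ for $M_N$ to which~\eqref{e:main} applies.

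The characteristic conditions at the components of $D_0$ involve only $C\cap D_0$ and the first components of the chains. Also, $\xi_0^c$ and $\xi_1^c$ depend only on $c$. So by Lemma~\ref{l:char} the number of spin structures on $M_N$, and the set $\mathcal S$ of tuples $(c_1,\dots,c_k)$ that they define, depend only on $e(x_1),\dots,e(x_k)$. By~\eqref{e:main} and Proposition~\ref{p:statistics}(3), $\emb(M_N)/\log N$ converges in distribution to
\[
\emb_L\min_{(c_1,\dots,c_k)\in\mathcal S}\big|Z_{1,c_1}+\dots+Z_{k,c_k}\big|.
\]
Here the $Z_{i,c}$ are independent Cauchy variables of scale $2/\pi$, and they are independent of the classes $e(x_i)$. Each of the sums is Cauchy of scale $2k/\pi$, so the minimum has no atoms.

Finally, $H_1(M_N)$ has odd order exactly when the spin structure is unique. This event has positive limiting probability, since it occurs when all denominators of the slopes are even. On it the minimum has a single term.
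\end{proof}

\section{Random Heegaard splittings}\label{heegaard}

Let $S^3=H_-\cup_\Sigma H_+$ be the standard Heegaard splitting of genus $g$. For a mapping class $\varphi$ of $\Sigma$, put $M(\varphi)=H_-\cup_\varphi H_+$. If $\varphi$ lies in the Torelli group, then $M(\varphi)$ is an integral homology sphere. Given a probability measure $\mu$ on the mapping class group, put $M_n=M(s_1\cdots s_n)$, where the $s_i$ are independent with law $\mu$. We write $\beta(M_n)$ for the minimum of $\beta$ over the spin structures on $M_n$.

\begin{theorem}\label{t:random}
Let $G$ be the mapping class group in genus $g\ge1$, or the Torelli group in genus $g\ge2$. Suppose that the support of $\mu$ generates $G$ as a semigroup. Then there is a constant $C$ such that, for all $n\ge1$ and $r\ge0$,
\[
\PP\big(\beta(M_n)\le r\big)\le\frac{C(r+1)}{\sqrt n}.
\]
\end{theorem}

Before the proof we record its consequences.

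\begin{corollary}\label{c:random}
Under the same hypotheses the following hold.
\begin{enumerate}
\item $\PP(\emb(M_n)\le r)=O((r+1)/\sqrt n)$, uniformly in $r\ge0$.
\item If $X$ is a closed spin $4$-manifold with $b_1(X)=0$, then $M_n$ embeds in $X$ with probability $O(1/\sqrt n)$.
\item If $G$ is the Torelli group, then $M_n$ has finite order in the homology cobordism group with probability $O(1/\sqrt n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The embeddings in (1) and (2) are separating, and $b_1(M_n)\le g$, so Proposition~\ref{p:beta}(4) applies. For (3), a homology sphere of finite order has $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
We view $M(\varphi_1\cdots\varphi_j)$ as the union of the two handlebodies and a sequence of copies of $\Sigma\times I$, glued by the maps $\varphi_i$. A spin structure on it is determined by its restriction $\s_0$ to $H_-$, for which there are $2^g$ possibilities. Each $\s_0$ induces a spin structure on every level surface. These spin structures, and whether $\s_0$ extends over $H_+$, depend only on the actions of the $\varphi_i$ on $H_1(\Sigma;\Z/2\Z)$.

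For a curve $c$ in a level surface, with the surface framing, $q(c)$ is the value on $c$ of the quadratic form of the spin structure~\cite{Johnson}. Thus $q(x+y)=q(x)+q(y)+x\cdot y$. Let $t_c$ be the Dehn twist about $c$, with the handedness for which inserting $t_c^m$ is $-1/m$-surgery on $c$.

Let $a_i,b_i$ be the standard symplectic basis of $H_1(\Sigma)$, given by meridians of $H_-$ and $H_+$. We name curves by their primitive homology classes, choosing any simple representatives. Put $m=216$. If $G$ is the mapping class group, let
\[
\varphi=t_{a_1}^m\,t_{b_1}^m\,t_{a_1+b_1}^m.
\]
Every quadratic form takes the value 1 on at least one of these three curves. If $G$ is the Torelli group, put $x=a_1+b_1$ and $y=a_2+b_2$, and let
\[
\varphi=t_x^{2m}\,t_y^{2m}\,t_{x+y}^{-m}\,t_{x-y}^{-m}.
\]
The four classes are pairwise orthogonal, and
\[
2x\otimes x+2y\otimes y=(x+y)\otimes(x+y)+(x-y)\otimes(x-y).
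\]
Hence $\varphi$ lies in the Torelli group. In this case the spin structure on every level is the one induced from $S^3$, for which $q(a_i)=q(b_i)=0$. So $q(x)=q(y)=1$ and $q(x\pm y)=0$.

In both cases every factor of $\varphi$ acts trivially modulo 2. Let $Y$ be the spin manifold defined by a word in $G$ and by some $\s_0$ that extends. Let $Y'$ be obtained by inserting $j\ge1$ copies of $\varphi$ at arbitrary places in the word, keeping $\s_0$. This amounts to at most $4j$ surgeries as in Lemma~\ref{l:twist}. Those with $q=1$ have positive exponents, and there is at least one of them in each copy of $\varphi$. By Lemmas~\ref{l:twist} and~\ref{l:moves}(2),
\[
d(Y',Y\#U_\nu)\le12j+1\qquad\text{for some }\nu\ge mj.
\]
If $\beta(Y)\le r$ and $\beta(Y')\le r$, then Proposition~\ref{p:beta} gives
\[
\frac{216j-1}9\le\beta(U_\nu)\le(r+12j+1)+r+g,
\]
and hence
\begin{equation}\label{e:chain}
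j\le r+g.
\end{equation}

By hypothesis, $\varphi$ and $1$ lie in the supports of convolution powers $\mu^{*a}$ and $\mu^{*b}$, for some $a,b\ge1$. Then $\psi=\varphi^b$ and $1$ both lie in the support of $\mu^{*h}$, where $h=ab$. So we can write
\[
\mu^{*h}=\alpha\cdot\tfrac12(\delta_1+\delta_\psi)+(1-\alpha)\mu'
\]
with $\alpha>0$ and $\mu'$ a probability measure. Divide the steps of the walk into $\lfloor n/h\rfloor$ groups of $h$ and a remainder. Sample the product of each group by first choosing one of the two terms, and call the group \emph{free} if the first term is chosen. Outside an event of exponentially small probability, the number $f$ of free groups is at least $\alpha n/(2h)$.

Condition on the set of free groups and on all the other steps. Then $M_n=M_A$, where $A$ is the set of free groups with value $\psi$, and $A$ is a uniformly random subset of an $f$-element set. Whether a given $\s_0$ extends over $M_A$ does not depend on $A$. Fix one that does, and let $\mathcal F$ be the family of sets $A$ for which $\beta(M_A,\s_0)\le r$. If $A\subset A'$ both belong to $\mathcal F$, then $|A'\setminus A|\le r+g$ by~\eqref{e:chain}. So $\mathcal F$ is a union of at most $r+g+1$ antichains. By Sperner's theorem,
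\[
|\mathcal F|\le(r+g+1)\binom f{\lfloor f/2\rfloor}\le(r+g+1)\frac{2^f}{\sqrt f}.
\]
Summing over the choices of $\s_0$ completes the proof.
\end{proof}

We end with an upper bound, which uses the same cancellation as Section~\ref{lens}.

\begin{proposition}\label{p:upper}
If $\mu$ is symmetric and finitely supported, then $\EE\,\emb(M_n)=O(n/\log n)$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the finite set of spin structures on $\Sigma$ that extend over some handlebody. For each $\s\in\mathcal Q$ fix such a handlebody $H_\s$. Write $\s\varphi$ for the spin structure obtained by carrying $\s$ across the gluing map $\varphi$, and put $Y(\s,\varphi)=H_\s\cup_\varphi\overline{H_{\s\varphi}}$.

In $Y(\s,\varphi\varphi')$, take a complete system of $g$ meridians of $H_{\s\varphi}$ on the middle level, with the surface framing. The form $q$ vanishes on them. Surgery along them cuts the manifold along that level and caps off both sides with the handlebody, forming a connected sum. Hence
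\begin{equation}\label{e:quasi}
d\big(Y(\s,\varphi\varphi'),\ Y(\s,\varphi)\#Y(\s\varphi,\varphi')\big)\le g.
\end{equation}
Since $Y(\s,1)=\#_gS^1\times S^2$, it follows that $Y(\s,\varphi)\#Y(\s\varphi,\varphi^{-1})$ is within $2g$ of $S^3$. It also follows that $d(Y(\s,\varphi),S^3)=O(k)$ when $\varphi$ is a product of $k\ge1$ elements of the support of $\mu$. The same surgeries, performed next to $H_-$ and $H_+$, show that $M_n$ with any spin structure is at bounded distance from $Y(\s,s_1\cdots s_n)$ for some $\s$. So it suffices to bound $\EE\,d(Y(\s,s_1\cdots s_n),S^3)$ for each fixed $\s$.

Choose an even number $k$, comparable to $\log n$, such that there are at most $\sqrt n$ words of length $k$ in the support of $\mu$. Cut the walk into $m=\lfloor n/k\rfloor$ blocks of length $k$ and a remainder. The \emph{type} of a block is the pair $(\s',u)$, where $\s'$ is the spin structure at its start and $u$ is its word. Let $p(u)$ be the probability of the word $u$, and let $N(\s',u)$ be the number of blocks of this type.

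Let $\mathcal O$ be the set of spin structures that can be reached from $\s$ in an even number of steps. The two-step walk on $\mathcal O$ is symmetric, irreducible and aperiodic, so it converges exponentially fast to the uniform measure. Hence there is a $\theta<1$ such that, for $i\ge2$ and given the first $i-2$ blocks, the $i$th block has type $(\s',u)$ with probability $(1+O(\theta^k))p(u)/|\mathcal O|$. Treat even and odd $i$ separately, and use the orthogonality of martingale differences. This gives
\[
\EE\,\Big|N(\s',u)-\frac{m\,p(u)}{|\mathcal O|}\Big|=O\big(\sqrt{m\,p(u)}+\theta^km\,p(u)+p(u)\big).
\]
By the Cauchy--Schwarz inequality, the sum over all types is $O(n^{3/4}+\theta^kn)$. This is $O(n^{1-\delta})$ for some $\delta\in(0,\frac14]$.

Since $\mu$ is symmetric, the involution $(\s',u)\mapsto(\s'u,u^{-1})$ preserves $p(u)$. We can therefore pair blocks whose types correspond under it, leaving an expected $O(n^{1-\delta})$ blocks unpaired. (A type fixed by the involution leaves at most one.) By~\eqref{e:quasi}, splitting into blocks and cancelling the pairs costs $O(m)$. Each unpaired block, and the remainder, costs $O(k)$. The expected total is $O(n/\log n)$, and Proposition~\ref{p:lipschitz} finishes the proof.
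\end{proof}

\begin{question}
For a symmetric, finitely supported measure that generates the mapping class group, is the typical order of $\emb(M_n)$ equal to $\sqrt n$, to $n/\log n$, or to something in between?
\end{question}

\end{document}
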